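\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\numberwithin{equation}{section}
\newcommand{\prt}{\partial}
\newcommand{\cA}{{\cal A}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\baselineskip 17pt
\begin{titlepage}
\vspace*{20mm}
\centerline{\Large\bf Entropy function formalism for the asymptotically flat}
\vspace*{2mm}
\centerline{\Large\bf near-extremal $D1D5P$ black hole to all orders in $\alpha'$}
\vspace*{20mm}

\begin{abstract}
We calculate the entropy of the asymptotically flat near-extremal $D1D5P$ black hole through
second order in the temperature and to all orders in $\alpha'$. For an arbitrary off-shell action of
ungauged five-dimensional supergravity, we solve the equations of motion order by order for a
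supersymmetric black hole with finite temperature and imaginary angular velocity. This solution
fixes the first two thermal corrections to the entropy of the static black hole in terms of data
given by the entropy function. Assuming that the string effective action has such an off-shell form,
neither correction is renormalized in type IIB theory on $T^4\times S^1$. In the heterotic theory
both are renormalized, and we find them in closed form. The first order term of this formula
agrees with the known result.
\end{abstract}
\end{titlepage}

\section{Introduction}

For an extremal black hole, the Wald entropy \cite{Wald} can be found without solving any
differential equation. One extremizes the entropy function, which depends on the charges and on
the constant parameters of the near horizon geometry \cite{Sen,rot}. Garousi, Ghodsi, Houri and
Khosravi \cite{GGHK} applied this method to the $BTZ\times S^3\times T^4$ region of the
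non-extremal $D1D5P$ system, with the term quartic in the Weyl tensor added to the type IIB action.
At first order in this term they found that the entropy function reproduces both the solution of the
field equations and the entropy obtained from the free energy. They suggested that the method should
give the leading near-extremal entropy of any black hole with a throat.

In the $BTZ$ region the entropy is in fact known to all orders. It is given by the Cardy formula,
with central charges fixed by anomalies \cite{KL,DSS}. In particular, the correction found in
\cite{GGHK} must be cancelled by the Ramond-Ramond couplings that were left out there. However, the
$BTZ$ region describes the asymptotically flat black hole only when the momentum carries a negligible
part of its mass. Otherwise the Cardy formula fails already at first order in the temperature. For
equal charges, for instance, it gives one third of the specific heat.

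Much less is known about the asymptotically flat solution. At two derivatives, Larsen showed that
the specific heat of a near-BPS black hole is a derivative of the extremal entropy with respect to
the charges, in a direction set by the moduli at infinity \cite{Larsen}. The non-extremal
three-charge black hole of the heterotic string has been found at first order in $\alpha'$
\cite{CORZ}. In type II theory the complete bosonic action at the first nontrivial order, $\alpha'^3$,
has only recently been obtained, and it contains of the order of $10^5$ terms \cite{HILW}.

In this paper we find the first two thermal corrections to the entropy of the asymptotically flat
black hole at every order of the derivative expansion. Under the two assumptions stated in section 3,
the static black hole with charges $Q_I$ has
\begin{equation}
S=S_0+CT+\frac{3C^2}{2\Sigma}\,T^2+o(T^2)\,,\qquad
C=\frac12\,\cA_0\;h_I\frac{\prt S_0}{\prt Q_I}\,.\label{main}
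\end{equation}
Here $S_0$ is the BPS entropy, $\cA_0$ is the area of the BPS horizon divided by $4G_5$, and
$\Sigma$ is defined by the entropy $S_0+2\pi^2J^2/\Sigma$ of the slowly rotating extremal black hole.
All three follow from the entropy function. The moduli of the vector multiplets at infinity enter only
through the constants $h_I$, which are the same as at two derivatives. When $\cA_0=S_0$, the formula
for $C$ is the five-dimensional version of Larsen's. With higher derivative terms the two quantities
differ in general, and it is the area that appears.

For $D1D5P$ on $T^4\times S^1$ we find that all three terms in (\ref{main}) keep their supergravity
values. For the heterotic three-charge black hole we find their exact dependence on $\alpha'$. These
two applications use one further assumption, which we do not prove: that the relevant sector of the
string effective action can be written off shell.

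Our tool is the finite temperature saddle point for the supersymmetric index \cite{IKT}. In five
dimensions it was constructed at two derivatives in \cite{saddles}. In four dimensions its action has
been evaluated with F-term corrections \cite{HSSV}, and localization methods for such corrections
have been developed \cite{BGGS}. That BPS data may control non-extremal thermodynamics was
proposed in \cite{Hristov}. The relation between the specific heat and the moment of inertia, which we
recover on the way, is known from the $\cN=4$ super-Schwarzian theory \cite{HITZ}, where the common
coefficient is an input. The new step here is an exact formula for the angular momentum of the saddle,
valid for any action, which determines that coefficient.

The plan is the following. Section 2 recalls the supergravity solution. In section 3 we specify the
higher derivative theory; we solve its differential equations in section 3.1 and define the near
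horizon data in section 3.2. In section 4.1 we derive (\ref{main}) from the free energy, and in
section 4.2 we evaluate it for $D1D5P$ and compare with \cite{CORZ}.

\section{Review of the asymptotically flat $D1D5P$ solution}

Consider type IIB theory on a circle of radius $R$ and a four-torus of volume $(2\pi)^4V$, with $N_1$
D1-branes, $N_5$ D5-branes and $N$ units of momentum. We use units in which $G_5=\pi/4$. The
five-dimensional Einstein metric is \cite{HMS}
\begin{equation}
ds^2=-H^{-2/3}\Big(1-\frac{r_H^2}{r^2}\Big)dt^2
+H^{1/3}\Big(\frac{dr^2}{1-r_H^2/r^2}+r^2d\Omega_3^2\Big)\,,
\end{equation}
where $H=\prod_i(1+r_H^2\sinh^2\alpha_i/r^2)$ and $i=1,5,P$. The BPS masses
$M_i=\frac12r_H^2\sinh2\alpha_i$ of the constituents are
\begin{equation}
M_1=\frac{N_1R}{g_s\ell_s^2}\,,\qquad M_5=\frac{N_5RV}{g_s\ell_s^6}\,,\qquad M_P=\frac NR\,.
\end{equation}
It is convenient to put $e^{-x_i}=\tanh\alpha_i$ and $x=x_1+x_5+x_P$. Then
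$M_i\sinh x_i=r_H^2/2$ for each $i$, and the mass and entropy are
\begin{equation}
M=\sum_iM_i\cosh x_i\,,\qquad S=2\pi\sqrt{N_1N_5N}\;e^{x/2}\,.
\end{equation}
Let $E=M-\sum_iM_i$ be the energy above extremality. For small $E$ at fixed charges,
\begin{equation}
x=\sqrt{2sE}+O(E^{3/2})\,,\qquad \frac{x_i}{x}=\frac1{sM_i}+O(E)\,,\qquad
s\equiv\frac1{M_1}+\frac1{M_5}+\frac1{M_P}\,,\label{xs}
\end{equation}
so that
\begin{equation}
S=2\pi\sqrt{N_1N_5N}\Big(1+\sqrt{\frac{sE}{2}}+\frac{sE}4+O(E^{3/2})\Big)\,.\label{tree}
\end{equation}
The $BTZ\times S^3\times T^4$ solution of \cite{GGHK} is the limit $R\to\infty$ at fixed charges and
fixed $ER$. In this limit only the last term of $s$ survives. The other two terms come from the region
which joins the throat to flat space, where the higher derivative terms act non-trivially.

\section{Higher derivative corrections}

We use the off-shell superconformal formulation of five-dimensional supergravity with eight
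supercharges \cite{HOT,BKSS}. The standard Weyl multiplet contains the metric, an auxiliary two-form
$v_{ab}$ and an auxiliary scalar $D$. The abelian vector multiplets contain gauge fields $A^I$ and
scalars $X^I$. There are also one or more linear multiplets, with $SU(2)$ triplets of scalars
$L^A_{ij}$. One of them is the compensator, and the others describe hypermultiplets with shift
symmetries.

We look for solutions in which the $L^A_{ij}$ are constant. This fixes the Weyl frame, and
\emph{all areas are measured in this frame}. The remaining bosons are set to zero. They are the $SU(2)$
gauge field, the auxiliary triplets of the vector multiplets, and the auxiliary scalar and conserved
vector of each linear multiplet.

The Lagrangian is
\begin{equation}
\cL=\cL_0+\sum_{n\geq1}\alpha'^{\,n}\cL_n\,,\label{action}
\end{equation}
where $\cL_0$ is the ungauged two-derivative theory with prepotential
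$\cN=\frac16c_{IJK}X^IX^JX^K$, normalized so that $\cN=1$ in the vacuum. Each $\cL_n$ is an arbitrary
local off-shell invariant with at least four derivatives, where $v_{ab}$ counts as one derivative and
$D$ as two. Chern-Simons terms and full superspace integrals are both allowed. All statements are
meant order by order in $\alpha'$. We define
\begin{equation}
h_I=\tfrac12c_{IJK}X^J_\infty X^K_\infty\,,
\end{equation}
and we take charges and moduli for which the two-derivative BPS black hole is regular, with
$c_{IJK}X^K$ invertible on and outside its horizon.

The rotation group is $SU(2)_L\times SU(2)_R$, and the supercharges preserved by the BPS black hole
are doublets of $SU(2)_R$. We write $J$ for the third component of the $SU(2)_R$ angular momentum and
$\Omega$ for its potential. We make two assumptions.

\begin{enumerate}
\item[(i)] The equations of motion of the fields that we have set to zero hold identically on such
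configurations. With one linear multiplet this is automatic if the action is even in that multiplet.
Indeed, each of these fields is then either charged under the $SU(2)$ rotations about the axis of
$L_{ij}$, or odd under the sign change of the multiplet combined with a rotation by $\pi$ about an
orthogonal axis.

\item[(ii)] The usual near-extremal expansion exists. That is, the corrected black holes with
$SU(2)_L\times U(1)_R$ symmetry form one family, labelled by $T,\Omega,Q_I,X^I_\infty$ and analytic in
$\Omega$. Their free energy at fixed $Q_I$ has continuous third derivatives in $(T,\Omega)$ up to
$T=0$, for small real or imaginary $\Omega$. As $T\to0$ their horizon tends to that of the extremal
near horizon solution.
\end{enumerate}

Both hold at two derivatives, where the family for $D1D5P$ is that of \cite{CY}. We do not assume that
any member of the corrected family is supersymmetric. This is shown in the next subsection.

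\subsection{Correction from the differential equations}

The off-shell Killing spinor equations do not depend on the action. Their timelike solutions are
\cite{CDKL,BKSS}
\begin{equation}
ds^2=-f^2(dt+\omega)^2+f^{-1}ds_4^2\,,\qquad dA^I=-d\big[fX^I(dt+\omega)\big]+\Theta^I\,.\label{bps}
\end{equation}
Here $ds_4^2$ is hyperk\"ahler, with anti-self-dual K\"ahler forms, and the $\Theta^I$ are closed
self-dual two-forms on it. The functions $f,X^I$ and the one-form $\omega$ on the base are arbitrary.
The auxiliary fields $v_{ab}$ and $D$ are given by local covariant expressions in $f$ and $d\omega$.
There are four Killing spinors $\epsilon$, which span an eigenspace of $\gamma^0$ in the frame with
$e^0=f(dt+\omega)$.

Let $\cE(\cdot)$ denote the variation of the full action with respect to a field. On the
configurations (\ref{bps}) these variations obey the Killing spinor identities
\cite{KO,Meessen,BKSS}. Using (i), they read
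\begin{align}
\big[\cE(A^I)^a\gamma_a-\cE(X^I)\big]\epsilon&=0\,,\nonumber\\
\cE(v)^{ab}\gamma_{ab}\,\epsilon&=0\qquad\mbox{if }\cE(D)=0\,,\label{ksi}\\
\cE(e)^\mu{}_a\gamma^a\epsilon&=0\qquad\mbox{if all other equations hold}\,,\nonumber
\end{align}
in the gamma matrix conventions of \cite{BKSS}. The same reasoning gives $\cE(L^A)=0$: the fermion of
a linear multiplet appears only in $\delta L^A_{ij}\propto\bar\epsilon_{(i}\varphi^A_{j)}$ and in the
variations of fields covered by (i).

The first line of (\ref{ksi}) says that the spatial components of the Maxwell equations hold, and that
the scalar equations are equivalent to the Gauss laws. The second says that $\cE(v)$ is spatial and
self-dual. The third gives the Einstein equations. Hence, for any action, it is enough to impose
\begin{equation}
\cE(D)=0\,,\qquad \cE(v)^+=0\,,\qquad \cE(A^I)^0=0\,.\label{three}
\end{equation}
The identities are holomorphic in the fields, so this remains true for imaginary $\omega$ and
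$\Theta^I$. For $\cL_0$ alone, each of the conditions (\ref{three}) reduces, once the preceding ones
are used, to the corresponding BPS equation \cite{BW}
\begin{equation}
\cN=1\,,\qquad d\omega+*d\omega=Z_I\Theta^I\,,\qquad
\nabla^2Z_I=\tfrac12c_{IJK}*(\Theta^J\wedge\Theta^K)\,,\label{two}
\end{equation}
where $Z_I\equiv c_{IJK}X^JX^K/(2f)$.

We take the base to be the Eguchi-Hanson metric and keep $SU(2)_L\times U(1)_R$ symmetry:
\begin{gather}
ds_4^2=\frac{y\,dy^2}{4(y^2-y_0^2)}+\frac y4(\sigma_1^2+\sigma_2^2)+\frac{y^2-y_0^2}{4y}\sigma_3^2\,,
\qquad y\geq y_0>0\,,\nonumber\\
\omega=w(y)\sigma_3\,,\qquad A^I=-fX^I(dt+\omega)+\frac{b^I}{y}\sigma_3\,.\label{ansatz}
\end{gather}
Here $\sigma_3=d\psi+\cos\theta\,d\phi$, $\sigma_1^2+\sigma_2^2=d\theta^2+\sin^2\theta\,d\phi^2$, and
$f,X^I$ depend only on $y$. The period of $\psi$ is $4\pi$, so at infinity the base is flat
$\mathbb R^4$ with radius $\sqrt y$. The form
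\begin{equation}
\vartheta\equiv d(\sigma_3/y)=-y^{-2}\,(dy\wedge\sigma_3+y\,\sigma_1\wedge\sigma_2)
\end{equation}
is self-dual, with $*(\vartheta\wedge\vartheta)=32/y^4$, and every invariant self-dual form is a
function times $\vartheta$. Thus $\Theta^I=b^I\vartheta$, and \emph{the $b^I$ are constant for any
action}. This fact will connect the horizon to infinity.

With this ansatz the full equations (\ref{three}) become
\begin{align}
\cN-1&=\zeta\,,\nonumber\\
\Big(\frac wy\Big)'+\frac{b^IZ_I}{y^3}&=\zeta_w\,,\label{ode}\\
\frac4y\big[(y^2-y_0^2)Z_I'\big]'-\frac{16\,c_{IJK}b^Jb^K}{y^4}&=\zeta_I\,.\nonumber
\end{align}
The left sides come from (\ref{two}). The sources are local expressions, linear in the variations of
the higher derivative terms, and they vanish at $\alpha'=0$. Writing $b^I=\frac i2y_0\lambda^I$ with
$\lambda^I$ real, the solution at zeroth order is
\begin{equation}
Z_I=h_I+\frac{Q_I}{y}\,,\qquad Q_I=\tfrac12c_{IJK}\lambda^J\lambda^K\,,\qquad
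w=\frac{h_Ib^I}{2y}+\frac{Q_Ib^I}{3y^2}\,.\label{zeroth}
\end{equation}
This is the saddle of \cite{saddles} with vanishing $SU(2)_L$ angular momentum.

Before correcting it, we examine regularity. Suppose that $f>0$, $X^I$ and $w$ are smooth functions
on $[y_0,\infty)$, and that $w_0\equiv w(y_0)\neq0$. Introduce the angles $\tau\sim\tau+2\pi$ and
$\chi\sim\chi+4\pi$ by
\begin{equation}
t=-w_0\tau\,,\qquad \psi=\tau+\chi\,.\label{angles}
\end{equation}
Near $y=y_0$, with $y=y_0+2\rho^2$, the first and last terms of $ds_4^2$ become
$d\rho^2+\rho^2(d\tau+d\chi+\cos\theta\,d\phi)^2$ up to smooth corrections, while
\begin{equation}
dt+\omega=(w-w_0)\,d\tau+w\,(d\chi+\cos\theta\,d\phi)\,.
\end{equation}
Since $w-w_0=O(\rho^2)$, the metric, the form $\vartheta$ and the field strengths are smooth on
$\mathbb R^2\times S^3$, with $(\rho,\tau)$ polar coordinates on $\mathbb R^2$. The fields $v_{ab}$
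and $D$ are smooth as well, because they are built covariantly from the Killing vector $\prt_t$, whose
norm never vanishes. The variations of the action are therefore smooth invariant tensors. This includes
those of Chern-Simons terms, which are covariant. The sources in (\ref{ode}) are obtained by
contracting these tensors with $\prt_t$ or with the nowhere vanishing form $\vartheta$, so they are
smooth functions of $y$ on $[y_0,\infty)$.

Suppose next that $f-1$, $X^I-X^I_\infty$ and $w$ are $O(1/y)$ at infinity. Here and below such
estimates may be differentiated, so that each covariant derivative costs a factor $y^{-1/2}$. The
source $\zeta$ has at least two derivatives and $\zeta_I$ has at least four, and both vanish in the
vacuum. The correction to $\cE(v)^+$ has at least three derivatives. Each of its terms contains a factor
of $d\omega$ or $\Theta^I$, because the isometry $(\sigma_2,\sigma_3)\to-(\sigma_2,\sigma_3)$ of the
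base reverses $\vartheta$. These factors are $O(y^{-2})$, and $\cE(v)^+$ is of the order of $y$ times
the second equation of (\ref{ode}). Hence
\begin{equation}
\zeta=O(y^{-2})\,,\qquad \zeta_I=O(y^{-3})\,,\qquad \zeta_w=O(y^{-4})\,.\label{fall}
\end{equation}

We can now solve (\ref{ode}) by induction, keeping $y_0$, $b^I$ and $X^I_\infty$ fixed. The sources at
order $\alpha'^{\,n}$ involve only lower orders of the solution, so they are known, smooth, and obey
(\ref{fall}). The solution at this order is $\cN^{(n)}=\zeta^{(n)}$ and
\begin{align}
Z_I^{(n)}(y)&=-\frac14\int_y^\infty\frac{dy_1}{y_1^2-y_0^2}\int_{y_0}^{y_1}dy_2\;y_2\,\zeta_I^{(n)}(y_2)\,,
\nonumber\\
w^{(n)}(y)&=y\int_y^\infty dy_1\Big(\frac{b^IZ_I^{(n)}(y_1)}{y_1^3}-\zeta_w^{(n)}(y_1)\Big)\,.
\end{align}
The inner integral in the first line vanishes at $y_1=y_0$, so both functions are smooth at $y_0$. At
infinity $Z_I^{(n)}=\mbox{const}/y+O(y^{-2})$ and $w^{(n)}=O(y^{-2})$. The corrections to $f$ and
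$X^I$ follow algebraically, because the map $(f,X^I)\to(\cN,Z_I)$ has an invertible differential:
$X^IdZ_I=2d\cN/f-3\cN df/f^2$ determines $df$, and then the invertibility of $c_{IJK}X^K$ determines
$dX^I$. They are again smooth and $O(1/y)$, which completes the induction. The isometry used above
shows that $f,X^I$ are even and $w$ is odd in $b^I$, so the former remain real and the latter
imaginary.

The resulting solution behaves at infinity as
\begin{equation}
Z_I=h_I+\frac{Q_I}y+O(y^{-2})\,,\qquad w=\frac{h_Ib^I}{2y}+O(y^{-2})\,,\qquad \cN=1+O(y^{-2})\,,
\end{equation}
where $Q_I$ now denotes the corrected charge. From $X^IZ_I=3\cN/f$ one finds
$f^{-1}=1+X_\infty^IQ_I/(3y)+O(y^{-2})$. The higher derivative terms fall off too fast to contribute to
surface integrals at infinity. The mass and angular momentum are therefore read from
$g_{tt}\simeq-1+2M/(3y)$ and $g_{t\psi}\simeq-J/(2y)$:
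\begin{equation}
M=X^I_\infty Q_I\,,\qquad J=h_Ib^I\,.\label{infty}
\end{equation}

The horizon is at $y=y_0$. By (\ref{angles}) the thermal identification is
$(t,\psi)\sim(t-i\beta,\psi+2\pi)$ with $w_0=i\beta/2\pi$. The generator of the horizon is
$\xi=\prt_t+\Omega\,\prt_\psi$ with $\Omega=-1/w_0$. The potentials are
$\Phi^I=\xi\cdot A^I|_{y_0}-\xi\cdot A^I|_\infty$. The induced metric on the horizon is
$-f^2w_0^2\sigma_3^2+(y_0/4f)(\sigma_1^2+\sigma_2^2)$, so $f$ drops out of the area, which equals
$4\pi^2y_0|w_0|$. Writing $\cA$ for the area divided by $4G_5$, we have
\begin{equation}
\Omega=2\pi iT\,,\qquad \Phi^I=X^I_\infty+\frac{\Omega\,b^I}{y_0}\,,\qquad \cA=2\beta y_0\,.\label{hor}
\end{equation}

The relations (\ref{infty}) and (\ref{hor}) hold to all orders. The action enters only through the
dependence of $\beta$ and $Q_I$ on $y_0$ and $\lambda^I$, which we shall not need explicitly. At zeroth
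order it is given by (\ref{zeroth}) and $\beta=\frac\pi2h_I\lambda^I+\pi\cN(\lambda)/y_0$. This map is
locally invertible and reaches all large $\beta$, and it stays invertible in perturbation theory. We
have thus constructed the members of the family (ii) with $\Omega=2\pi iT$, for all small $T$.

\subsection{Near horizon data from the entropy function}

At $T=0$ the near horizon solution has the form
\begin{gather}
ds^2=u_1\Big(-r^2dt^2+\frac{dr^2}{r^2}\Big)+u_2(\sigma_1^2+\sigma_2^2)+u_3(\sigma_3+\hat e\,r\,dt)^2\,,
\nonumber\\
A^I=e^Ir\,dt+p^I(\sigma_3+\hat e\,r\,dt)\,,
\end{gather}
with scalars and auxiliary fields of the same symmetry. The parameters extremize the entropy function
\cite{Sen,rot}
\begin{equation}
F=2\pi\Big(Q_Ie^I+J\hat e-\int d\theta\,d\phi\,d\psi\,\sqrt{-g}\,\cL\Big)\,,
\end{equation}
and its extremum is the entropy $S_{\rm ext}(Q,J)$. Chern-Simons terms are first made covariant by
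dimensional reduction. They may shift the charges by constants, and we always express the result in
terms of the charges at infinity.

For $J=0$ the solution is the supersymmetric $AdS_2\times S^3$. For $J\neq0$ it is not
supersymmetric. Since $S_{\rm ext}$ is even in $J$, we can define
\begin{equation}
S_{\rm ext}(Q,J)=S_0+\frac{2\pi^2J^2}{\Sigma}+o(J^2)\,,\qquad
\cA_0=\frac{16\pi^2u_2\sqrt{u_3}}{4G_5}\bigg|_{J=0}\,.\label{data}
\end{equation}
The entropy function makes no reference to $X^I_\infty$. Hence $S_0$, $\cA_0$ and $\Sigma$ depend only
on the charges and on the constants $L^A_{ij}$, which are held fixed throughout.

\section{Entropy of the near-extremal black hole}

The solution of section 3.1 has imaginary angular velocity, whereas we want the static black hole.
The free energy relates the two. We first derive (\ref{main}) for the general action (\ref{action}),
and then insert the near horizon data of $D1D5P$.

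\subsection{Entropy from the free energy}

The corrected black holes obey the first law \cite{Wald,Tachikawa}
\begin{equation}
dM=TdS+\Omega\,dJ+\Phi^IdQ_I
\end{equation}
at fixed $X^I_\infty$. Apply it to variations within the supersymmetric solutions. By (\ref{infty})
and (\ref{hor}), the term $dM$ cancels against $X^I_\infty dQ_I$, and the rest is
\begin{equation}
d\,(S+2\pi iJ)=-\frac{2\pi i\,b^I}{y_0}\,dQ_I\,.
\end{equation}
Thus $S+2\pi iJ$ does not depend on the temperature. Its value follows from the limit $T\to0$, in
which $J\to0$ and $S\to S_0$. Therefore
\begin{equation}
S+2\pi iJ=S_0\,,\qquad b^I=\frac{iy_0}{2\pi}\frac{\prt S_0}{\prt Q_I}\,.\label{index}
\end{equation}
The first relation is the one expected of an index. Combining the second with $J=h_Ib^I$ and
$\cA=2\beta y_0$ gives
\begin{equation}
J=\frac{iT\cA}{4\pi}\,h_I\frac{\prt S_0}{\prt Q_I}\,,\qquad
S=S_0+\frac{T\cA}{2}\,h_I\frac{\prt S_0}{\prt Q_I}\qquad\mbox{at }\Omega=2\pi iT\,.\label{exact}
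\end{equation}
No expansion in the temperature has been made so far.

Now consider the free energy $\cF=M-TS-\Omega J$ at fixed charges, for independent $T$ and $\Omega$.
It satisfies $d\cF=-SdT-Jd\Omega$ and is even in $\Omega$. By (ii),
\begin{equation}
\cF=X^I_\infty Q_I-S_0T-\tfrac12CT^2-\tfrac12\cI\,\Omega^2-a_1T^3-a_2T\Omega^2+\cdots\,,\label{taylor}
\end{equation}
where $\cI$ is the moment of inertia and the dots vanish faster than the third order. We have four
conditions on the four coefficients.

First, (\ref{infty}) and (\ref{index}) give $\cF(T,2\pi iT)=X^I_\infty Q_I-S_0T$. The quadratic and
cubic terms of (\ref{taylor}) must then vanish on this line:
\begin{equation}
C=4\pi^2\cI\,,\qquad a_1=4\pi^2a_2\,.
\end{equation}
Second, (\ref{taylor}) gives $J=2\pi iT\,\cI+O(T^2)$ on the same line. Comparing with (\ref{exact}),
where $\cA\to\cA_0$, we find
\begin{equation}
\cI=\frac{\cA_0}{8\pi^2}\,h_I\frac{\prt S_0}{\prt Q_I}\,.
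\end{equation}
Finally, at $T=0$ and real $\Omega$, (\ref{taylor}) gives $J=\cI\Omega+o(\Omega^2)$ and
$S=S_0+a_2\Omega^2+o(\Omega^2)$. Comparing with (\ref{data}),
\begin{equation}
a_2=\frac{2\pi^2\cI^2}{\Sigma}\,.
\end{equation}
It follows that $C=\frac12\cA_0h_I\prt S_0/\prt Q_I$ and $a_1=C^2/(2\Sigma)$. The entropy of the static
black hole is $S=S_0+CT+3a_1T^2+o(T^2)$, which is (\ref{main}).

The energy above extremality is $E=\int TdS=\frac12CT^2+C^2T^3/\Sigma+o(T^3)$. Hence
$\sqrt{2CE}=CT+C^2T^2/\Sigma+o(T^2)$, and at fixed mass the result reads
\begin{equation}
S=S_0+\sqrt{2CE}+\frac{C}{\Sigma}\,E+o(E)\,.\label{micro}
\end{equation}

\subsection{Entropy of $D1D5P$ from the near horizon data}

In type IIB theory, keep the fields that are constant on $T^4\times S^1$, even under worldsheet
parity, and invariant under one $SU(2)$ factor of the rotations of the $T^4$ directions. This is a
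consistent truncation of the local effective action, and it contains the $D1D5P$ solution. It has eight
supercharges, the prepotential $\cN=X^1X^5X^P$, and one hypermultiplet whose Ramond-Ramond axions have
shift symmetries in perturbation theory. The other $SU(2)$ factor acts as an R-symmetry. The tree level
heterotic theory on $T^4\times S^1$ has a truncation with the same field content. There $N_1$ is the
winding number and $N_5$ is the NS5-brane charge measured at infinity. From now on we assume:

\begin{enumerate}
\item[(iii)] After field redefinitions, these truncated actions take the off-shell form (\ref{action})
and satisfy (i).
\end{enumerate}

The charges are $Q_I=(N_1,N_5,N)$. For this prepotential $h_I=1/X^I_\infty$, and the mass of a
constituent is $M_I=X^I_\infty Q_I$ with no sum. Hence
\begin{equation}
h_I\frac{\prt}{\prt Q_I}=\frac{N_1}{M_1}\frac{\prt}{\prt N_1}+\frac{N_5}{M_5}\frac{\prt}{\prt N_5}
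+R\,\frac{\prt}{\prt N}\,.\label{hd}
\end{equation}

Because $S_0$, $\cA_0$ and $\Sigma$ do not depend on $X^I_\infty$, we may calculate them at
$R\to\infty$, in the $BTZ\times S^3$ geometry. There the entropy is known to all orders \cite{KL,DSS}:
\begin{equation}
S=2\pi\sqrt{k_LN_L}+2\pi\sqrt{k_RN_R-J^2}\,,\qquad N_L-N_R=N\,,\qquad E=\frac{2N_R}R\,.\label{cardy}
\end{equation}
The central charges $6k_{L,R}$ are fixed by the Chern-Simons couplings. They are given by
$k_L=k_R=N_1N_5$ in type IIB theory, and by $k_L=N_1(N_5+3)$, $k_R=N_1(N_5+1)$ in the heterotic
theory \cite{het}.

The extremal solutions have $N_R=J^2/k_R$, so $S_{\rm ext}=2\pi\sqrt{k_L(N+J^2/k_R)}$. Expanding in $J$
as in (\ref{data}) gives
\begin{equation}
S_0=2\pi\sqrt{k_LN}\,,\qquad \Sigma=\frac{k_R}{k_L}\,S_0\,.
\end{equation}
To find $\cA_0$ we use the supersymmetric solutions, for which $N_R=0$ and $J$ is imaginary. By
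(\ref{cardy}) their temperature obeys
\begin{equation}
\frac1T=\frac{\prt S}{\prt E}=\frac R2\Big(\frac{\prt S_0}{\prt N}+\frac{2\pi^2k_R}{S-S_0}\Big)\,,
\end{equation}
so $S-S_0=\pi^2k_RRT+O(R^2T^2)$. On the other hand, at $R\to\infty$ with $RT$ fixed, (\ref{exact})
becomes $S-S_0=\frac12RT\cA\,\prt S_0/\prt N$. As $RT\to0$ the horizon tends to that of the BPS
attractor, and we obtain
\begin{equation}
\cA_0=\frac{2\pi^2k_R}{\prt S_0/\prt N}=\frac{k_R}{k_L}\,S_0\,.\label{area}
\end{equation}

We now return to finite $R$. In type IIB theory $\cA_0=\Sigma=S_0$, and (\ref{hd}) gives
$C=\pi^2N_1N_5N\,s$, with $s$ defined in (\ref{xs}). Then (\ref{micro}) becomes
\begin{equation}
S=2\pi\sqrt{N_1N_5N}\Big(1+\sqrt{\frac{sE}{2}}+\frac{sE}4+o(E)\Big)\label{iib}
\end{equation}
to all orders in $\alpha'$. This coincides with (\ref{tree}). The entropy of the asymptotically flat
black hole is therefore not renormalized through order $E$, or equivalently $T^2$, for any ratios of
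$M_1$, $M_5$ and $M_P$. In particular, the Euclidean integral of the eight-derivative Lagrangian of
\cite{HILW} over the solution of section 2 must vanish faster than $T^2$.

Two other quantities are fixed by $C$. The slowly rotating extremal black hole, which is not
supersymmetric, has $E=J^2/(2\cI)=2J^2/(N_1N_5N\,s)$ at order $J^2$. The gap above the BPS states, which
is $1/(8\cI)$ in the super-Schwarzian theory \cite{HITZ}, equals $1/(2N_1N_5N\,s)$. Neither receives
$\alpha'$ corrections.

In the heterotic theory the same steps give
\begin{gather}
S=2\pi\sqrt{N_1(N_5+3)N}\,\bigg(1+\sqrt{\frac{N_5+1}{N_5+3}\,\frac{\hat sE}{2}}+\frac{\hat sE}{4}+o(E)\bigg)\,,
\label{hetS}\\
\hat s=\frac1{M_1}+\frac{N_5}{N_5+3}\,\frac1{M_5}+\frac1{M_P}\,.\nonumber
\end{gather}
The expansion in $\alpha'$ is the expansion in $1/N_5$, and every order contributes.

The first order can be compared with the explicit solution of \cite{CORZ}, which was obtained from the
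ten-dimensional field equations without any of our assumptions. In the variables of section 2, the
correction to the entropy found there, at fixed mass and charges and on the branch with a BPS limit, is
\begin{equation}
\frac{\delta S}{S}=\alpha'\,\frac{9-\tanh^2\alpha_5+4\tanh\alpha_1\tanh\alpha_P}{8\,r_H^2\cosh^2\alpha_5}\,.
\end{equation}
Using $r_H^2\cosh^2\alpha_5=\alpha'N_5e^{x_5}$, this is
\begin{align}
\delta S&=\frac{2\pi\sqrt{N_1N_5N}}{8N_5}\Big[e^{x/2}\big(9e^{-x_5}-e^{-3x_5}\big)+4e^{-x/2}\Big]\nonumber\\
&=\frac{2\pi\sqrt{N_1N_5N}}{N_5}\Big[\frac32+\frac x4-\frac{3x_5}4+\frac{3x^2}{16}-\frac{3xx_5}{8}
+O(E^{3/2})\Big]\,.\label{check}
\end{align}
On the other side, (\ref{xs}) gives $\hat s=s\,[1-3x_5/(N_5x)]$ to this accuracy. So (\ref{hetS}),
divided by $2\pi\sqrt{N_1N_5N}$, is
\begin{equation}
\Big(1+\frac3{2N_5}\Big)\Big[1+\frac x2\Big(1-\frac1{N_5}-\frac{3x_5}{2N_5x}\Big)
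+\frac{x^2}8\Big(1-\frac{3x_5}{N_5x}\Big)\Big]\,.
\end{equation}
Its $1/N_5$ term reproduces all five coefficients in (\ref{check}), as well as the absence of a term
$x_5^2$. The agreement would fail if $\cA_0$ in (\ref{main}) were replaced by the Wald entropy $S_0$.

For the black holes considered here, equation (\ref{main}) makes precise the suggestion at the end of
\cite{GGHK}. The entropy function does determine the leading near-extremal entropy, and also the next
term, even though the horizon is not an attractor at $T\neq0$. The length of the throat is not enough
to explain this, since $C$ depends on the moduli at infinity. What carries this dependence to the
horizon is the constancy of the fluxes $b^I$, which follows from supersymmetry.

The argument stops at this order. The quartic terms of (\ref{taylor}) contain three new coefficients,
and the relations above do not fix them. We have also not treated $SU(2)_L$ rotation, the
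four-dimensional $D2D6NS5P$ system, or static black holes whose extremal limit is not supersymmetric.
Finally, our results concern the classical thermodynamics of the local effective action. Loops of
massless fields add logarithmic terms, and they invalidate the classical expansion for
$T\lesssim1/C$ \cite{HITZ}.

\end{document}
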